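\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\normi}[1]{\|#1\|_\infty}
\newcommand{\normL}[1]{\|#1\|_{\mathrm{Lip}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The vorticity gradient at a corner]
{The growth of the vorticity gradient at a corner:
a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Itoh, Miura and Yoneda found that a right angle is the threshold for
two-dimensional Euler flows near a corner. The Lipschitz constant of the
vorticity grows at most exponentially at an acute corner, it can grow double
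exponentially at a right angle, and continuity can fail at once at a wider
corner. We give a short proof of their theorems. The conformal straightening of
the corner and the estimates of the Biot--Savart kernel of the domain are
replaced by a comparison of the stream function with two explicit functions,
which work for every angle.
\end{abstract}

\maketitle

\section{Introduction}

In a bounded simply connected domain $\Omega\subset\R^2$, the vorticity of an
ideal fluid obeys
\begin{equation}\label{eq:Euler}
\omega_t+u\cdot\nabla\omega=0,\qquad \omega(\cdot,0)=\omega_0 .
\end{equation}
We write the Biot--Savart law, with the sign convention of \cite{IMY}, in terms
of the stream function:
\begin{equation}\label{eq:BS}
u=(-\partial_2\psi,\partial_1\psi),\qquad -\Delta\psi=\omega,\qquad
\psi(\cdot,t)\in H^1_0(\Omega).
\end{equation}
A \emph{trajectory} is an absolutely continuous curve with
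$\gamma'(\tau)=u(\gamma(\tau),\tau)$. For $\omega_0\in C(\overline\Omega)$, a
\emph{solution} will mean a distributional solution of
\eqref{eq:Euler}--\eqref{eq:BS} that is transported by the flow, in the sense
that $\inf\omega_0\le\omega\le\sup\omega_0$ and
\begin{equation}\label{eq:transport}
\omega(\gamma(t),t)=\omega_0(\gamma(0))
\quad\text{for every trajectory }\gamma:[0,t]\to\Omega .
\end{equation}
Such a solution always exists (Remark \ref{rem:existence}).

In smooth domains smooth solutions are global \cite{W}, and $\nabla\omega$
grows at most double exponentially. Kiselev and \v Sver\'ak \cite{KS} showed
that this rate is attained in a disk. In nonsmooth domains, weak solutions were
constructed by G\'erard-Varet and Lacave \cite{GL}. Uniqueness for corners of
angle at most $\pi/2$ is due to Lacave, Miot and Wang \cite{LMW} and to
Di~Plinio and Temam \cite{DT}. Kiselev and Zlato\v s \cite{KZ} found a domain
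with cusps in which the vorticity becomes discontinuous. After treating the
square \cite{IMY0}, Itoh, Miura and Yoneda \cite{IMY} determined how the
behavior at a corner depends on its angle. Their two theorems are the subject of
this paper. Later work includes Elgindi's bound $|u|\le C|x|$ under rotational
symmetry \cite{E}, and the regularity theories in sectors of Choi \cite{C} and
Guo \cite{G}, which rest on the Green function of the sector and on corner
expansions.

\begin{defn}
Let $0<\theta<2\pi$, $\theta\ne\pi$, and write
$S_\rho=\{0<r<\rho,\ 0<\phi<\theta\}$ in polar coordinates $(r,\phi)$. The
domain $\Omega$ has a \emph{corner of angle $\theta$} at $0$ if
$\Omega\cap B(0,\rho)=S_\rho$ for some $\rho>0$. It is \emph{symmetric with
respect to the corner} if it is invariant under reflection in the line bisecting
$S_\rho$.
\end{defn}

As in \cite{IMY}, we normalize the domain so that, for some $R>0$,
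\begin{equation}\label{eq:domain}
\diam\Omega<1,\qquad \Omega\cap B(0,2R)=S_{2R}.
\end{equation}
Also as there, the particle at the corner is taken to be at rest, so that
$\omega(0,t)=\omega_0(0)$. The Lipschitz constant at the corner is
\[
Q(t)=\sup_{x\in\Omega}\frac{|\omega(x,t)-\omega(0,t)|}{|x|}.
\]

\begin{thm}[{cf.\ \cite[Theorem 1.2]{IMY}}]\label{thm:acute}
Let $\Omega$ satisfy \eqref{eq:domain}, let $\omega_0$ be Lipschitz, and let
$\omega$ be any solution.

\noindent{\rm(a)} If $0<\theta<\pi/2$, there are $A,C>0$ depending only on
$\Omega$ such that
\begin{equation}\label{eq:upper}
Q(t)\le A\normL{\omega_0}\,e^{C\normi{\omega_0}t}\qquad(t>0).
\end{equation}
One can take $A=1$ provided that
\begin{equation}\label{eq:H}
|u|\le C_\Omega\normi{\omega_0}\text{ in }\Omega,
\text{ and all trajectories extend back to time }0.
\end{equation}
For $\omega_0=1+2|x|$ one has $Q(t)\ge2e^{ct}$ for all $t>0$, with
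$c=c(\theta)>0$.

\noindent{\rm(b)} If $\theta=\pi/2$ and $\omega_0=1+2|x|$, so that
$\normL{\omega_0}=2$, then
\[
Q(t)\ge\normL{\omega_0}^{\exp(t/2)}\qquad(t>0).
\]

\noindent{\rm(c)} If $0<\theta\le\pi/2$ and $\partial\Omega$ is $C^{1,1}$ away
from $0$, then \eqref{eq:H} holds and, with $C$ depending only on $\Omega$,
\[
|\omega(x,t)-\omega(y,t)|\le
\normL{\omega_0}\,|x-y|^{\exp(-C\normi{\omega_0}t)}
\qquad(x,y\in\Omega,\ t>0).
\]
\end{thm}

\begin{rem}
In \cite{IMY}, \eqref{eq:upper} is stated with $A=1$, and both parts of
\eqref{eq:H} are used in the proof. The second is built into formula (1.4) of
that paper. The first is asserted in its Lemma 3.1, but is verified only near
the corner. Without \eqref{eq:H} the choice $A=1$ can be false for small $t$;
see Remark \ref{rem:A}. For $\normi{\omega_0}t\ge1$ one can take $A=1$ in every
domain, by enlarging $C$.
\end{rem}

The second theorem concerns the wider angles.

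\begin{thm}[{cf.\ \cite[Theorem 1.6]{IMY}}]\label{thm:obtuse}
Let $\Omega$ satisfy \eqref{eq:domain}. Suppose that $\pi/2<\theta<\pi$, or that
$\pi<\theta<2\pi$ and $\Omega$ is symmetric with respect to the corner. Then
there are $\omega_0\in C(\overline\Omega)$, a solution $\omega$ and $T>0$ such
that $\omega(\cdot,t)$ is discontinuous at $0$ for every $t\in(0,T)$.
\end{thm}

\begin{rem}
For $\pi/2<\theta<\pi$ we show that $\limsup_{x\to0}\omega(x,t)>\omega(0,t)$.
Exactly as in \cite{IMY}, this compares the particles arriving at the corner
with the one resting there. We do not claim that the discontinuity survives a
change of the value at $0$. For $\pi<\theta<2\pi$ it survives any change on a
null set.
\end{rem}

In \cite{IMY} the corner is straightened by a conformal map onto a half-disk.
The Biot--Savart integral is then split into several regions and estimated from
above and from below, and for the log-Lipschitz bound behind (c) the reader is
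referred to the method of \cite{LMW}. We estimate $\psi$ instead of $u$, because
$\psi$ obeys the maximum principle. For instance, if $\theta=\pi/2$, then
$w=\frac12x_1x_2\log(R/|x|)$ vanishes on $\partial S_R$ and $-\Delta w\le1$.
Thus $\omega\ge1$ forces $\psi\ge w$, and
$-u_1\ge\frac12x_1\log(R/x_1)$ on the horizontal side. This is the only lower
estimate needed for (b). Likewise, one upper barrier and the interior estimate
for the Laplacian give both the size and the modulus of continuity of $u$ near
the corner. A conformal map appears only in the classical treatment of the
$C^{1,1}$ part of the boundary in (c).

The barriers are built from the familiar separated solutions in a sector. The
change of behavior of $-\Delta v=1$ at the angle $\pi/2$ was analyzed by Moffatt
and Duffy \cite{MD}. The use of Hopf's lemma in Lemma \ref{lem:lower}(b) comes
from \cite{KZ}. The passage from velocity bounds to the theorems follows
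\cite{IMY}, and the odd reflection used for $\theta>\pi$ appears in both
\cite{KZ} and \cite{IMY}.

Throughout, $M=\normi{\omega_0}$ and $\beta=\pi/\theta$, and $\normL{\cdot}$ is
the Lipschitz constant. The letters $C,c$ denote positive constants that may
change from line to line; $C$ depends only on $\Omega$. The \emph{sides} are the
two open segments of length $R$ in $\partial S_R$, and
$\Gamma=\{(s,0):0<s<R\}$ is the horizontal one. A function is
\emph{log-Lipschitz} if it has a modulus of continuity proportional to
$\delta\log(2+1/\delta)$. Since $\diam\Omega<1$, this modulus is comparable on
$\Omega$ to $\delta\log(1/\delta)$.

\section{Preliminaries}

We use the weak maximum principle in $H^1$, the strong maximum principle and
Hopf's lemma \cite{GT}. We also use odd reflection: if an $H^1$ function with
$|\Delta v|\le M$ vanishes on a straight piece of boundary, then its odd
extension satisfies $|\Delta v|\le M$ across that piece. Comparison with
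$M(1-|x|^2)/4$ gives
\begin{equation}\label{eq:sup}
|\psi|\le M/4\quad\text{in }\Omega.
\end{equation}
The following interior estimate is standard.

\begin{lem}\label{lem:interior}
If $|v|\le K\rho^2$ and $|\Delta v|\le M$ in $B(a,2\rho)$, then for
$x,y\in B(a,\rho)$
\[
|\nabla v(x)|\le C\rho(K+M),\qquad
|\nabla v(x)-\nabla v(y)|\le C|x-y|\Big(K+M\log\frac{4\rho}{|x-y|}\Big),
\]
with an absolute constant $C$.
\end{lem}

\begin{proof}
By scaling let $\rho=1$. Let $N$ be the Newtonian potential of $\Delta v$ on
$B=B(a,2)$. Then $|N|+|\nabla N|\le CM$ in $B$, and
\[
|\nabla N(x)-\nabla N(y)|\le\frac M{2\pi}\int_B\frac{|x-y|\,dz}{|x-z||y-z|}
\le CM|x-y|\log\frac4{|x-y|}.
\]
The function $v-N$ is harmonic and bounded by $K+CM$ in $B$, so its first and
second derivatives are bounded by $C(K+M)$ in $B(a,1)$.
\end{proof}

By \eqref{eq:sup}, reflection and Lemma \ref{lem:interior}, the field $u$ is
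bounded and log-Lipschitz, uniformly in $t$, near each point of $\Omega$ and of
the sides. It is tangent to the sides. By Osgood's theorem, trajectories in this
set are unique and depend continuously on their endpoints, and a trajectory that
meets a side runs along it. Applying \eqref{eq:transport} to nearby trajectories
in $\Omega$, we get
\begin{equation}\label{eq:side}
\lim_{\Omega\ni x\to\gamma(t)}\omega(x,t)=\omega_0(\gamma(0))
\quad\text{for every trajectory }\gamma:[0,t]\to\Gamma .
\end{equation}

For the smooth part of the boundary in Theorem \ref{thm:acute}(c) we quote the
Kellogg--Warschawski theorem \cite[Section 3.3]{P}.

\begin{thm}\label{thm:KW}
A conformal map $F$ of a disk onto a Jordan domain with $C^{1,1}$ boundary
extends to a bi-Lipschitz map of the closures, and $F'$ is log-Lipschitz.
\end{thm}

\begin{rem}\label{rem:existence}
For completeness we recall why solutions exist; cf.\ \cite{GL}. Exhaust $\Omega$
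by smooth simply connected domains $\Omega_n$. Let $\omega_n$ be the Yudovich
solution \cite{Y} in $\Omega_n$ with datum $\omega_0$, and extend $\omega_n$ and
$\psi_n$ by zero. By \eqref{eq:sup} and Lemma \ref{lem:interior}, the $u_n$ are
locally bounded and log-Lipschitz, uniformly in $t$ and in large $n$. Hence
$\int\omega_n\varphi\,dx$ is uniformly Lipschitz in $t$ for each
$\varphi\in C_c^\infty(\Omega)$, and along a subsequence
$\omega_n(t)\to\omega(t)$ weakly-$*$ for every $t$. Then $\psi_n(t)\to\psi(t)$
weakly in $H_0^1(\Omega)$ and $u_n(t)\to u(t)$ locally uniformly. So $\omega$ is
a distributional solution with $\inf\omega_0\le\omega\le\sup\omega_0$. A
trajectory $\gamma:[0,t]\to\Omega$ of $u$ is the limit of the trajectories of
$u_n$ ending at $\gamma(t)$, whence
$\omega_n(\gamma(t),t)\to\omega_0(\gamma(0))$. Thus \eqref{eq:transport} holds
after changing each $\omega(t)$ on a null set.
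\end{rem}

\section{The key lemmas}

Let $\Omega$ satisfy \eqref{eq:domain}, with any angle $\theta$. In $S_R$ define
\[
\lambda(r)=\int_{r/R}^1s^{\beta-3}\,ds,\qquad
w=\frac{r^2\lambda(r)}{\beta+2}\sin\beta\phi,\qquad
W=r^2\Big(\frac14+\phi(\theta-\phi)\Big)+2\theta^2w .
\]
The threshold $\pi/2$ enters through $\lambda$: it is bounded if
$\theta<\pi/2$, equals $\log(R/r)$ if $\theta=\pi/2$, and grows like
$r^{\beta-2}$ as $r\to0$ if $\theta>\pi/2$. Explicitly,
\[
w=\frac{r^2-R^{2-\beta}r^\beta}{\beta^2-4}\sin\beta\phi\quad(\beta\ne2),
\qquad w=\frac{r^2}4\log\frac Rr\,\sin2\phi\quad(\beta=2).
\]
So $w,W\in H^1(S_R)$, and differentiation gives
\begin{align}
-\Delta w&=\sin\beta\phi\le1,&& w=0\ \text{ on }\partial S_R,\label{eq:w}\\
-\Delta W&=1-4\phi(\theta-\phi)+2\theta^2\sin\beta\phi\ge1,&&
W\ge r^2/4.\label{eq:W}
\end{align}
Here we used
$\sin\beta\phi\ge\frac2\theta\min\{\phi,\theta-\phi\}
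\ge\frac2{\theta^2}\phi(\theta-\phi)$.

The upper bounds for the velocity come from $W$.

\begin{lem}\label{lem:upper}
There is $\kappa=\kappa(\theta)>0$ such that, for $x\in S_{R/2}$ and $r=|x|$,
\begin{align}
|u(x,t)|&\le CMr\,(1+\lambda(r)),\label{eq:size}\\
|u(x,t)-u(y,t)|&\le CM|x-y|\Big(\lambda(r)+\log\frac r{|x-y|}\Big)
\quad\text{if }y\in\Omega\cap B(x,\kappa r).\label{eq:modulus}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:sup}, \eqref{eq:W} and $R<1$, the functions $MR^{-2}W\pm\psi$ are
superharmonic in $S_R$ and nonnegative on $\partial S_R$. Hence
\[
|\psi|\le MR^{-2}W\le CMr^2(1+\lambda(r))\quad\text{in }S_R .
\]
Choose $\kappa\le1/4$ so that $B(x,2\kappa r)$ never meets both sides. If it
meets one, extend $\psi$ to this ball by odd reflection. As $\lambda$ decreases
and $\lambda(r/2)=\lambda(R/2)+2^{2-\beta}\lambda(r)$, Lemma
\ref{lem:interior} applies with $\rho=\kappa r$ and $K=CM(1+\lambda(r))$. It
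gives both estimates, since $\log(r/|x-y|)>1$.
\end{proof}

For $\theta\le\pi/2$, the two terms in \eqref{eq:modulus} add up to at most a
single logarithm. This yields the global bound needed for (c).

\begin{lem}\label{lem:logLip}
If $\theta\le\pi/2$ and $\partial\Omega$ is $C^{1,1}$ away from $0$, then
$|u|\le CM$ and
\begin{equation}\label{eq:logLip}
|u(x,t)-u(y,t)|\le CM|x-y|\log\frac1{|x-y|}\qquad(x,y\in\Omega).
\end{equation}
\end{lem}

\begin{proof}
By compactness it suffices to prove both bounds near each
$\xi\in\overline\Omega$. Interior points are covered by \eqref{eq:sup} and Lemma
\ref{lem:interior}.

Let $\xi=0$. Since $\beta\ge2$, we have $\lambda(r)\le\log(1/r)$, so
\eqref{eq:size} gives $|u|\le CM$ in $S_{R/2}$. Take $x,y\in S_{R/2}$ with
$|y|\le|x|=r$. If $|x-y|<\kappa r$, then \eqref{eq:logLip} follows from
\eqref{eq:modulus}. Otherwise $\kappa r\le|x-y|\le2r$, and it follows from
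$|u(x,t)|+|u(y,t)|\le CMr(1+\log(1/r))$.

Let $\xi\in\partial\Omega\setminus\{0\}$. Round off the corner by a small
circular arc away from $\xi$, and apply Theorem \ref{thm:KW} to the resulting
domain. After a M\"obius transformation we obtain a bi-Lipschitz conformal map
$F$, with $F'$ log-Lipschitz, from a half-disk onto a neighborhood of $\xi$ in
$\Omega$. It takes the center to $\xi$ and the diameter into $\partial\Omega$.
Then $v=\psi\circ F$ vanishes on the diameter, $|v|\le M/4$, and
$|\Delta v|=|F'|^2|\omega\circ F|\le CM$. By reflection and Lemma
\ref{lem:interior}, $\nabla v$ is bounded and log-Lipschitz near the center,
with constants $CM$. By the chain rule the same holds for $\nabla\psi$ near
$\xi$.
\end{proof}

The lower bounds are needed only on $\Gamma$.

\begin{lem}\label{lem:lower}
{\rm(a)} If $\omega_0\ge1$, then
\[
-u_1((s,0),t)\ge\frac\beta{\beta+2}\,s\lambda(s)\qquad(0<s<R,\ t\ge0).
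\]
{\rm(b)} If $\omega_0\ge0$ and $\omega_0\not\equiv0$, there are $c,T>0$ such
that
\[
-u_1((s,0),t)\ge cs^{\beta-1}\qquad(0<s<R/2,\ 0\le t\le T).
\]
\end{lem}

\begin{proof}
(a) Since $\omega\ge1$, we have $\psi\ge0$ in $\Omega$, and then $\psi\ge w$ in
$S_R$ by \eqref{eq:w}. Both functions vanish on $\Gamma$, so there
$-u_1=\partial_2\psi\ge\partial_2w=\frac\beta{\beta+2}s\lambda(s)$.

(b) Choose a closed disk $D\subset\Omega$ on which $\omega_0>0$. As $u$ is
bounded near $D$, \eqref{eq:transport} gives $\omega\ge c\mathbf 1_D$ up to some
time $T>0$. Hence $\psi\ge cv$ for $t\le T$, where $v\in H_0^1(\Omega)$ solves
$-\Delta v=\mathbf 1_D$. The function $v$ is positive in $\Omega$, and by Hopf's
lemma its inward normal derivative on the sides is positive. So
$v\ge cr^\beta\sin\beta\phi$ on the arc $r=R/2$, and hence in $S_{R/2}$, because
$r^\beta\sin\beta\phi$ is harmonic and vanishes on the sides. Now compare normal
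derivatives on $\Gamma$ as in (a).
\end{proof}

\section{Proof of Theorems \ref{thm:acute} and \ref{thm:obtuse}}

\begin{proof}[Proof of Theorem \ref{thm:acute}]
\emph{The upper bound in} (a). Here $\lambda$ is bounded, so $|u|\le CM|x|$ in
$S_{R/2}$ by \eqref{eq:size}. Suppose that $|x|e^{CMt}<R/2$. By Gronwall's
lemma, the trajectory with $\gamma(t)=x$ extends back to time $0$ inside
$S_{R/2}$, with $|x|e^{-CMt}\le|\gamma|\le|x|e^{CMt}$. Hence
\begin{equation}\label{eq:gronwall}
|\omega(x,t)-\omega(0,t)|=|\omega_0(\gamma(0))-\omega_0(0)|
\le\normL{\omega_0}|x|e^{CMt}.
\end{equation}
If $|x|e^{CMt}\ge R/2$, the left side is at most
$\sup\omega_0-\inf\omega_0\le\normL{\omega_0}$. This proves \eqref{eq:upper}
with $A=2/R$. Under \eqref{eq:H}, the bound $|u|\le CM|x|$ holds in all of
$\Omega$, and \eqref{eq:gronwall} holds for every $x$. This gives $A=1$.

\emph{The lower bounds in} (a) \emph{and} (b). Let $\omega_0=1+2|x|$ and
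$\beta\ge2$. Let $(s(t),0)$ be the trajectory with $s(0)=R/2$, and put
$\eta=\log(R/s)$. By Lemma \ref{lem:lower}(a) and \eqref{eq:size},
\[
\tfrac12\lambda(s)\le\eta'\le CM(1+\eta),\qquad \eta(0)=\log2 .
\]
In particular the trajectory stays in $\Gamma$ for all time, and \eqref{eq:side}
gives
\[
Q(t)\ge 2s(0)/s(t)=e^{\eta(t)}.
\]
If $\beta>2$, then $\eta'\ge c=\frac12\lambda(R/2)$, so $Q(t)\ge2e^{ct}$. If
$\beta=2$, then $\lambda(s)=\eta$. Thus $\eta(t)\ge e^{t/2}\log2$ and
$Q(t)\ge2^{\exp(t/2)}$.

(c) By Lemma \ref{lem:logLip}, $u$ extends continuously to $\overline\Omega$.
It vanishes at $0$ by \eqref{eq:size} and is tangent to $\partial\Omega$
elsewhere. Let $\gamma$ be a trajectory in $\Omega$, let
$\delta=\dist(\gamma,\partial\Omega)$, and let $\xi$ be a boundary point nearest
to $\gamma(\tau)$. Then $u(\xi,\tau)$ is orthogonal to $\gamma(\tau)-\xi$, so
$|\delta'(\tau)|\le|u(\gamma(\tau),\tau)-u(\xi,\tau)|$ for almost every $\tau$.
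By \eqref{eq:logLip},
\begin{equation}\label{eq:osgood}
\Big|\frac d{d\tau}\log\log\frac1\delta\Big|\le CM .
\end{equation}
Thus $\gamma$ cannot reach $\partial\Omega$ in finite time, forward or backward,
and \eqref{eq:H} holds. By \eqref{eq:logLip}, the distance $\delta$ between the
trajectories that reach distinct points $x$ and $y$ at time $t$ also satisfies
\eqref{eq:osgood}. Therefore
\[
|\omega(x,t)-\omega(y,t)|\le\normL{\omega_0}\,\delta(0)
\le\normL{\omega_0}\,|x-y|^{\exp(-CMt)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obtuse}]
Let first $\pi/2<\theta<\pi$, so that $1<\beta<2$. Take any continuous
$\omega_0\ge0$ that vanishes at $0$ and is positive on $\Gamma$, for example
$|x|$, and any solution. By Lemma \ref{lem:lower}(b) and \eqref{eq:size},
\[
cs^{\beta-1}\le-u_1((s,0),t)\le CM\qquad(0<s<R/2,\ 0\le t\le T).
\]
Decrease $T$ so that $CMT<R/4$, and fix $t\in(0,T)$. For $0<\sigma<R/4$, the
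trajectory $(s(\tau),0)$ with $s(t)=\sigma$ extends back to time $0$ in
$\Gamma$. Since $(s^{2-\beta})'\le-(2-\beta)c$, we have
\[
\big((2-\beta)ct\big)^{1/(2-\beta)}\le s(0)\le R/2 .
\]
So $\omega_0(s(0),0)$ has a positive lower bound independent of $\sigma$. Using
\eqref{eq:side} and letting $\sigma\to0$, we obtain
\begin{equation}\label{eq:jump}
\operatorname*{ess\,lim\,sup}_{x\to0}\,\omega(x,t)>0=\omega(0,t).
\end{equation}

Now let $\pi<\theta<2\pi$, and let $\ell$ be the line of symmetry. Take
\[
\omega_0=x_1\sin(\theta/2)-x_2\cos(\theta/2),
\]
which is odd across $\ell$ and positive on $\Gamma$. The half
$\Omega^+=\Omega\cap\{\omega_0>0\}$ is a simply connected domain with a corner
of angle $\theta/2\in(\pi/2,\pi)$. Take a solution in $\Omega^+$, and extend
$\omega$ and $\psi$ oddly, with the value $0$ on $\ell$. By reflection
\eqref{eq:BS} holds in $\Omega$. The velocity is locally log-Lipschitz and
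tangent to $\ell$, so no flux and no trajectory crosses $\ell$. Hence $\omega$
is a solution in $\Omega$. By \eqref{eq:jump} for $\Omega^+$ and oddness, for
$0<t<T$ the essential upper limit of $\omega(\cdot,t)$ at $0$ is positive and
the essential lower limit is negative.
\end{proof}

\begin{rem}\label{rem:A}
The factor $A$ in \eqref{eq:upper} cannot be dropped in general. Let $\Omega$ be
a polygon satisfying \eqref{eq:domain} with $\theta<\pi/2$, whose edge along
$\Gamma$ ends at $(a,0)$ in a corner of angle $3\pi/2$. Let $\omega_0=1+2|x|$.
On this edge $-u_1=\partial_2\psi\ge0$, and \eqref{eq:side} holds with the same
proof. The comparison $\psi\ge w$ at the second corner, where $\beta=2/3$, gives
$-u_1((s,0),t)\ge c(a-s)^{-1/3}$ for $s<a$ close to $a$. So all trajectories on
the edge satisfy $s(t)\le a-ct^{3/4}$ for small $t$. Letting $s(0)\to a$, we get
$Q(t)\ge2a/(a-ct^{3/4})$. For every $C$ this exceeds
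$\normL{\omega_0}e^{CMt}=2e^{CMt}$ when $t$ is small enough.
\end{rem}

\end{document}
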